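\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\norm[2]{\Vert #1\Vert_{#2}}
\newcommand\wrt{\,\mathrm{d}}
\newcommand\BC{\mathbb{C}}
\newcommand\BR{\mathbb{R}}
\newcommand\BE{\mathbb{E}}
\newcommand\BP{\mathbb{P}}
\newcommand\cB{\mathcal{B}}
\newcommand\cD{\mathcal{D}}
\newcommand\cL{\mathcal{L}}
\newcommand\la{\lambda}
\newcommand\ep{\varepsilon}
\newcommand\vp{\varphi}
\title{Equality of norms on\\ finite linear combinations of atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $0<p\le 1\le q<\infty$. We prove that, on any measure space and for any family of supporting sets, finite and $L^1$-convergent decompositions into $(p,q)$-atoms give the same quasi-norm. For $q=\infty$ the only discrepancy is an upper Riemann integral of $|f|^p$. For continuous atoms equality holds on geometrically doubling spaces, without local compactness and without doubling of the measure, but even equivalence may fail on a compact metric space. On spaces of homogeneous type of upper dimension $n$, convergence in $L^1$ may be replaced by convergence against Lipschitz test functions if $p\ge 1-1/n$, and by convergence in the sense of Coifman and Weiss if $p\ge n/(n+1)$. Both ranges are sharp.
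\end{abstract}

\section{Introduction}

Let $0<p\le 1\le q\le\infty$. A $(p,q)$-atom on a metric measure space $(M,\rho,\mu)$ is a function $a$ that vanishes off a ball $B$ and satisfies
$$
\int_M a\wrt\mu=0,\qquad \norm{a}{q}\le\mu(B)^{1/q-1/p}.
$$
The size of a finite linear combination $f$ of atoms may be measured by the infimum of $(\sum|\la_j|^p)^{1/p}$ over its finite decompositions $f=\sum\la_ja_j$, or over its countable ones. The first quantity, $\norm{f}{F^{p,q}}$, controls the operators that are uniformly bounded on atoms. The second, $\norm{f}{H^{p,q}}$, is the Hardy space quasi-norm.

For $q=\infty$ the two are not equivalent on $\BR^n$, by an example of Y.~Meyer \cite{MTW}, developed by M.~Bownik \cite{Bow}; the dual and the completion of $F^{p,\infty}(\BR^n)$ were described by F.~Ricci and J.~Verdera \cite{RV}. Equivalence for finite $q$ and for continuous atoms was proved in \cite{MSV} on $\BR^n$, and in \cite{GLY} on $RD$-spaces. G.~Mauceri and S.~Meda \cite{MM} obtained it for $p=1$ on all spaces of homogeneous type, and on certain locally doubling spaces, assuming local compactness in the continuous case. They left open the case $p<1$. He, Han, Li, Liu, Yang and Yuan \cite{HHLLYY} later proved equivalence on spaces of homogeneous type for $\omega/(\omega+\eta)<p\le1$, where $\omega$ is the upper dimension and $\eta$ is a H\"older exponent. Their result covers finite $q$, and uniformly continuous $f$ when $q=\infty$. See \cite{ZAYYY} for Hardy--Lorentz spaces, and \cite{YY,HYY} for related results on the spaces $H^1$ defined by atomic blocks for nondoubling measures that satisfy a growth condition.

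Our aim is to find out which of these hypotheses are needed. We first consider series that converge in $L^1$, which is no restriction when $p=1$. For finite $q$ no hypothesis is needed at all: the identity
$$
\norm{f}{F^{p,q}}=\norm{f}{H^{p,q}}
$$
holds for every $p$ in $(0,1]$, on every measure space, with any family of sets of finite positive measure in place of the balls. In the same generality, $\norm{f}{F^{p,\infty}}^p$ is, within a factor $2$, the sum of $\norm{f}{H^{p,\infty}}^p$ and an upper Riemann integral of $|f|^p$. Thus the obstruction found by Meyer is the only one (Theorem~\ref{t: main}). For continuous atoms equality holds whenever the support of $f$ is geometrically doubling (Theorem~\ref{t: cont}), and this assumption cannot be omitted (Theorem~\ref{t: tree}).

When $p<1$ it is customary to let atomic series converge in a weaker sense. We show that on spaces of homogeneous type this does not change the quasi-norm if $p\ge\omega/(\omega+\eta)$, for the definition of Coifman and Weiss \cite{CW}, and in the larger range $p\ge1-\eta/\omega$, for convergence in the sense of distributions (Theorem~\ref{t: weak}). The endpoints are included, and cannot be lowered (Theorem~\ref{t: sharp}). Throughout, atoms have only one vanishing moment, so that on $\BR^n$ our spaces are not the classical ones when $p\le n/(n+1)$.

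For finite $q$, equivalence of the quasi-norms implies their equality, as one sees by applying it to the tail of a series. The point is therefore to prove either one outside the known range. The use of duality comes from \cite{MSV,RV,MM}, and the truncation of $BMO$ functions is classical \cite[Ch.~IV]{S}. What we add is to freeze the sets and the coefficients of a given decomposition. The problem then becomes convex even for $p<1$, and no covering argument is required. Section~\ref{s: hom} uses random partitions, in the spirit of \cite{D,LN}.

\section{Notation and background information}

Let $(M,\mu)$ be a measure space, and let $\cB$ be any family of measurable sets $B$ with $0<\mu(B)<\infty$. Functions are complex valued, $0<p\le1\le q\le\infty$, and $q'$ is the index conjugate to $q$. We write $L^q(B)$ for the functions in $L^q(M)$ that vanish off $B$, and $L^q_0(B)$ for those among them with integral zero.

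\begin{definition}
A \emph{$(p,q)$-atom} associated to $B\in\cB$ is a function $a$ in $L^q_0(B)$ with $\norm{a}{q}\le\mu(B)^{1/q-1/p}$. The space $H^{p,q}$ consists of the sums of the $L^1$-convergent series $\sum\la_ja_j$, where the $a_j$ are $(p,q)$-atoms and $\sum|\la_j|^p<\infty$; the infimum of $\sum|\la_j|^p$ over all such decompositions of $f$ is $\norm{f}{H^{p,q}}^p$. Allowing only finite sums, we obtain $F^{p,q}$ and $\norm{f}{F^{p,q}}^p$.
\end{definition}

The $p$-th powers of these quasi-norms are subadditive. Since $\norm{a}{p}\le1$ for every atom,
\begin{equation}\label{f: trivial}
\norm{f}{p}\le\norm{f}{H^{p,q}}\le\norm{f}{F^{p,q}}\qquad\forall f\in F^{p,q}.
\end{equation}
We do not include a constant atom when $\mu(M)<\infty$. If one does, its total coefficient is determined by $\int f\wrt\mu$, and our results apply to $f$ minus its mean.

For $f$ in $F^{p,\infty}$, the upper Riemann integral mentioned above is
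$$
\norm{f}{R^p}^p=\inf\Bigl\{\sum_{i=1}^m e_i^p\,\mu(D_i):\ |f|\le\sum_{i=1}^m e_i\chi_{D_i}\ \text{a.e.},\ e_i>0,\ D_i\in\cB,\ m<\infty\Bigr\}.
$$

A bounded functional $\sigma$ on $L^\infty(B)$ is \emph{singular} if there are sets $E$ of arbitrarily small measure such that $\sigma(g)=\sigma(g\chi_E)$ for all $g$. By the Yosida--Hewitt theorem \cite{YH}, every bounded functional on $L^\infty(B)$ has a unique representation
\begin{equation}\label{f: YH}
\ell(g)=\int_B g\,b\wrt\mu+\sigma(g),\qquad\text{and}\qquad \Vert\ell\Vert=\norm{b}{q'}+\Vert\sigma\Vert,
\end{equation}
where $q'=1$, $b$ is in $L^{q'}(B)$ and $\sigma$ is singular. For functionals on $L^q(B)$ with $q<\infty$, the same holds with $\sigma=0$.

\section{The main result}

The next proposition turns an infinite decomposition into a finite one, with the same sets and almost the same bounds. The exponent $p$ plays no role in it.

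\begin{proposition}\label{p: key}
Let $f=\sum_j g_j$ in $L^1(M)$, where $g_j\in L^q_0(B_j)$, $B_j\in\cB$, $\norm{g_j}{q}\le c_j$ and $c_j>0$. Assume that for some integer $m$
\begin{itemize}
\item[\rm(a)] $f\in L^q_0(B_1)+\dots+L^q_0(B_m)$;
\item[\rm(b)] if $q=\infty$, then $|f|\le\sum_{j\le m}c_j\chi_{B_j}$ a.e.
\end{itemize}
Then for every $\gamma>1$ there is a finite decomposition $f=\sum_{j\le N}h_j$, with $h_j\in L^q_0(B_j)$ and $\norm{h_j}{q}\le\gamma c_j$.
\end{proposition}

\begin{proof}
Let $V$ be the algebraic sum of the spaces $L^q_0(B_j)$. The finite sums $\sum h_j$ with $h_j\in L_0^q(B_j)$ and $\norm{h_j}{q}\le c_j$ form an absolutely convex absorbing subset of $V$. Denote its Minkowski functional by $P$. We must show that $P(f)\le1$.

By the Hahn--Banach theorem there is a linear functional $\ell$ on $V$ with $|\ell|\le P$ and $\ell(f)=P(f)$. Let $\kappa_j$ be its norm on $L^q_0(B_j)$. Since the $h_j$ may be chosen independently of each other,
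\begin{equation}\label{f: sum}
\sum_j c_j\kappa_j\le1.
\end{equation}
Extend $\ell$ linearly, in any way, to the algebraic sum of the spaces $L^q(B_j)$. The extension is bounded on each $L^q(B_j)$, because it is bounded on a closed hyperplane. So it is represented there by a pair $b_j,\sigma_j$ as in \eqref{f: YH}. By uniqueness, $b_i=b_j$ a.e.\ on $B_i\cap B_j$. Hence there is a measurable function $b$ on $M$ that agrees a.e.\ with $b_j$ on $B_j$ for every $j$.

The restriction of $\ell$ to $L^q_0(B_j)$ has a norm preserving extension to $L^q(B_j)$, which differs from $\ell$ by a multiple of the integral. Thus there are constants $\alpha_j$ such that
\begin{equation}\label{f: kappa}
\kappa_j=\norm{b-\alpha_j}{L^{q'}(B_j)}+\Vert\sigma_j\Vert .
\end{equation}
Let $\tau_k$ be the nearest point projection of $\BC$ onto $\{|z|\le k\}$. It is bounded and $1$-Lipschitz. Since the series converges in $L^1$ and $\int g_j\wrt\mu=0$,
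$$
\Bigl|\int f\,\tau_k(b)\wrt\mu\Bigr|
\le\sum_j\Bigl|\int g_j\,\bigl(\tau_k(b)-\tau_k(\alpha_j)\bigr)\wrt\mu\Bigr|
\le\sum_jc_j\norm{b-\alpha_j}{L^{q'}(B_j)}.
$$
By (a), $fb$ is integrable, and dominated convergence gives
\begin{equation}\label{f: ac}
\Bigl|\int f\,b\wrt\mu\Bigr|\le\sum_jc_j\norm{b-\alpha_j}{L^{q'}(B_j)}.
\end{equation}
If $q<\infty$, then $\ell(f)=\int fb\wrt\mu$ by (a). If $q=\infty$ and $j\le m$, set $v_j=c_jf/\sum_{i\le m}c_i\chi_{B_i}$ on $B_j$, and $v_j=0$ elsewhere. By (b), $f=\sum_{j\le m} v_j$ and $\norm{v_j}{\infty}\le c_j$, so that
$$
\Bigl|\ell(f)-\int f\,b\wrt\mu\Bigr|=\Bigl|\sum_{j\le m}\sigma_j(v_j)\Bigr|\le\sum_jc_j\Vert\sigma_j\Vert.
$$
In both cases \eqref{f: sum}, \eqref{f: kappa} and \eqref{f: ac} yield $P(f)=\ell(f)\le1$.
\end{proof}

We call $c^p\mu(B)^{1-p/q}$ the \emph{cost} of the pair $(B,c)$. A function in $L^q_0(B)$ of norm at most $c$ is $c\,\mu(B)^{1/p-1/q}$ times an atom. Therefore, under the assumptions of the proposition, $\norm{f}{F^{p,q}}^p$ is at most the total cost of the pairs $(B_j,c_j)$. To \emph{adjoin} a pair means to put it at the beginning of the list, with the corresponding function $g$ equal to zero.

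\begin{theorem}\label{t: main}
For every measure space, every family $\cB$ and every $p$ in $(0,1]$ the following hold.
\begin{itemize}
\item[\rm(i)] If $1\le q<\infty$, then $\norm{f}{F^{p,q}}=\norm{f}{H^{p,q}}$ for all $f$ in $F^{p,q}$.
\item[\rm(ii)] For all $f$ in $F^{p,\infty}$,
$$
\max\bigl(\norm{f}{H^{p,\infty}}^p,\norm{f}{R^p}^p\bigr)\le\norm{f}{F^{p,\infty}}^p\le\norm{f}{H^{p,\infty}}^p+\norm{f}{R^p}^p.
$$
\end{itemize}
\end{theorem}

\begin{proof}
Let $f\ne0$ belong to $L^q_0(A_1)+\dots+L^q_0(A_m)$, with $A_i\in\cB$. Let $f=\sum\la_ja_j$ in $L^1$, where $\la_j\ne0$ and $a_j$ is an atom associated to $B_j$. Put $g_j=\la_ja_j$ and $c_j=|\la_j|\,\mu(B_j)^{1/q-1/p}$. The total cost is $\sum|\la_j|^p$. Adjoin the pairs $(A_i,\delta)$, whose cost tends to $0$ with $\delta$. Now (a) holds, and (i) follows from Proposition~\ref{p: key} and \eqref{f: trivial}.

If $q=\infty$, adjoin also the pairs $(D_i,e_i)$ of any majorant in the definition of $\norm{f}{R^p}$. Then (b) holds, and we obtain the right hand inequality in (ii). The left hand one follows from \eqref{f: trivial} and from the bound $|f|\le\sum|\la_j|\,\mu(B_j)^{-1/p}\chi_{B_j}$, applied to finite decompositions.
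\end{proof}

\begin{remark}
Clearly $F^{p,q}$ is dense in $H^{p,q}$. Hence, if $q<\infty$, a linear operator $T$ from $F^{p,q}$ to a $p$-Banach space with $\Vert Ta\Vert\le A$ for all atoms $a$ extends to $H^{p,q}$ with norm at most $A$. In particular, the Banach space $H^{1,q}$ is always the completion of $F^{1,q}$, isometrically.
\end{remark}

\section{Continuous atoms on measured metric spaces}\label{s: cont}

From now on $\rho$ is a quasi-distance on $M$ whose balls $B(x,r)=\{y:\rho(x,y)<r\}$ are open, and $\mu$ is a Borel measure that is finite and positive on balls. In particular, $M$ is separable. We fix $\eta>0$ and a metric $d$ such that
\begin{equation}\label{f: eta}
C^{-1}\rho^\eta\le d\le C\rho^\eta.
\end{equation}
They exist by \cite{MS}, and we may take $\eta=1$ if $\rho$ is a metric. The family $\cB$ consists either of all balls, or of all balls of radius at most a given number.

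A set $E$ is \emph{geometrically doubling} if there is $L$ such that, for all $r$, each subset of $E$ of $d$-diameter at most $2r$ is covered by $L$ sets of $d$-diameter at most $r$. All bounded sets have this property in spaces of homogeneous type, in the locally doubling spaces of \cite[Section~4]{MM}, and in complete Riemannian manifolds, whatever their measure.

We treat two classes of atoms simultaneously. Let $X(B)$ denote either the space of bounded continuous functions on $M$ that vanish off $B$ or, if $M$ is locally compact, the space $C_c(B)$. Using only the $(p,\infty)$-atoms that lie in $X(B)$, where $B$ is the associated ball, we define the space $F^{p,X}$ and its quasi-norm in the same way as $F^{p,\infty}$. For $p=1$ these are the spaces $F^C$ and $F^C_c$ of \cite{MM}.

For a bounded function $f$ set $f^*(x)=\lim_{r\to0}\norm{f\chi_{B(x,r)}}{\infty}$. The function $f^*$ is upper semicontinuous, $|f|\le f^*$ a.e., and $f^*=|f|$ at the points of continuity of $f$. By the support of $f$ we mean the closure of $\{f^*>0\}$.

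\begin{lemma}\label{l: cover}
If $E$ is geometrically doubling, then there is a constant $C$ such that, for every $\ep>0$, every closed bounded set $K\subset E$ is covered by finitely many balls in $\cB$ of total measure at most $C\mu(K)+\ep$.
\end{lemma}

\begin{proof}
A maximal $r$-separated subset of $K$ is finite. The balls of radius $r$ centred at its points cover $K$, and their overlap is bounded independently of $r$ and $K$. They lie in a neighbourhood of $K$ whose measure tends to $\mu(K)$ as $r\to0$, because $K$ is closed.
\end{proof}

\begin{lemma}\label{l: smooth}
Let $B_1,\dots,B_N$ be balls, and suppose that $f=\sum h_j=\sum v_j=\sum f_j$ a.e., where
$$
h_j\in L^\infty_0(B_j),\quad v_j,f_j\in X(B_j),\quad \norm{h_j}{\infty},\norm{v_j}{\infty}\le c_j,\quad \int f_j\wrt\mu=0 .
$$
Then $\norm{f}{F^{p,X}}^p\le\sum c_j^p\,\mu(B_j)$.
\end{lemma}

\begin{proof}
Consider the $\BC^N$-valued function $w=(h_j-v_j)_j$. After a change on a null set, we may assume that $\sum_jw_j=0$ and $|h_j|\le c_j\chi_{B_j}$ everywhere. Fix $\ep>0$. Split $\Omega=\bigcup B_j$ into finitely many nonempty Borel sets $E_l$, on each of which every $\chi_{B_j}$ is constant and every $w_j$ has oscillation less than $\ep$. Let $w^l$ be a value of $w$ on $E_l$. The set
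$$
O_l=\{x:|v_j(x)+w^l_j|<c_j+\ep\ \text{for all }j\}\cap\bigcap_{j:\,B_j\supset E_l}B_j
$$
is open and contains $E_l$. By inner regularity there are closed sets $K_l\subset E_l$ with $\mu(\Omega\setminus\bigcup K_l)<\ep$. Choose continuous functions $\psi_l:M\to[0,1]$, equal to $1$ on $K_l$, with pairwise disjoint supports contained in $O_l$. If $X=C_c$, we take these sets and supports to be compact, as we may because $M$ is then $\sigma$-compact.

Set $\tilde h_j=v_j+\sum_l\psi_l\,w^l_j$. If $w^l_j\ne0$, then $O_l\subset B_j$; hence $\tilde h_j\in X(B_j)$. Moreover $\sum\tilde h_j=f$, and $|\tilde h_j|\le c_j+\ep$ by convexity. Finally,
$$
\Bigl|\int\tilde h_j\wrt\mu\Bigr|\le\norm{\tilde h_j-h_j}{1}\le\ep\,\bigl(\mu(\Omega)+4c_j\bigr).
$$
It remains to correct the integrals. Let $Y$ be the space of all $y$ in $\prod_j X(B_j)$ with $\sum y_j=0$, and define $I:Y\to\BC^N$ by $I(y)=(\int y_j\wrt\mu)_j$. Fix, independently of $\ep$, a linear right inverse $J:I(Y)\to Y$. It is bounded for the supremum norm, since $I(Y)$ has finite dimension. The vector $\xi=(\int\tilde h_j\wrt\mu)_j$ belongs to $I(Y)$, being the image of $(\tilde h_j-f_j)_j$. The functions $\tilde h_j-(J\xi)_j$ lie in $X(B_j)$, have integral zero, add up to $f$, and are bounded by $c_j+O(\ep)$. Now let $\ep\to0$.
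\end{proof}

\begin{theorem}\label{t: cont}
Suppose that $0<p\le1$, and that $f\in F^{p,\infty}$ has geometrically doubling support.
\begin{itemize}
\item[\rm(i)] If $f^*=|f|$ a.e., in particular if $f$ is continuous a.e., then $\norm{f}{F^{p,\infty}}=\norm{f}{H^{p,\infty}}$.
\item[\rm(ii)] If $f\in F^{p,X}$, then $\norm{f}{F^{p,X}}=\norm{f}{H^{p,\infty}}$.
\end{itemize}
\end{theorem}

\begin{proof}
In case (i) we use the first choice of $X$. Assume that $f\neq0$, and write $f=\sum_{i\le m}f_i$ with $f_i\in L^\infty_0(A_i)$ and $A_i\in\cB$; in case (ii) take $f_i\in X(A_i)$. Given a decomposition $f=\sum\la_ja_j$ in $L^1$, define $B_j$ and $c_j$ as in the proof of Theorem~\ref{t: main}. Then $f^*=|f|\le\sum_jc_j\chi_{B_j}$ a.e.

Choose nonnegative $u_{j,N}\in X(B_j)$ that increase to $c_j\chi_{B_j}$ as $N\to\infty$, and fix $\delta>0$. The sets
$$
K_N=\Bigl\{f^*\ge\delta+\sum_{j\le N}u_{j,N}\Bigr\}
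$$
are closed, lie in the support of $f$, and decrease to a null set. By Lemma~\ref{l: cover}, some $K_N$ is covered by finitely many balls $D_k\in\cB$ with $\sum\mu(D_k)<\delta$. Choose $\psi_k\in X(D_k)$ with $0\le\psi_k\le1$ and $\sum\psi_k\ge1$ on $K_N$; note that $K_N$ is compact if $X=C_c$. Then
\begin{equation}\label{f: major}
|f|\le\sum_{j\le N}u_{j,N}+\norm{f}{\infty}\sum_k\psi_k+\sum_{i\le m}\min(\delta,|f_i|)
\end{equation}
almost everywhere, and everywhere in case (ii). Adjoin the pairs $(D_k,\norm{f}{\infty})$ and $(A_i,\delta)$, whose total cost tends to $0$ with $\delta$, and relabel the enlarged list as $(B_j,c_j)$. Both assumptions of Proposition~\ref{p: key} now hold, and (i) follows.

In case (ii), \eqref{f: major} reads $|f|\le u=\sum u_j$, a finite sum with $u_j\in X(B_j)$ and $0\le u_j\le c_j$. Put $v_j=fu_j/u$ where $u>0$, and $v_j=0$ elsewhere. Since $|v_j|\le u_j$, we have $v_j\in X(B_j)$ and $\norm{v_j}{\infty}\le c_j$; also $f=\sum v_j$. Apply Lemma~\ref{l: smooth}, with $\gamma c_j$ in place of $c_j$, to the functions $h_j$ given by Proposition~\ref{p: key}, the $v_j$ and the $f_i$, each family being completed with zeros. Then let $\gamma\to1$ and $\delta\to0$. We get $\norm{f}{F^{p,X}}^p\le\sum|\la_j|^p$, and so $\norm{f}{F^{p,X}}\le\norm{f}{H^{p,\infty}}$. The reverse inequality is obvious.
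\end{proof}

\begin{corollary}
If $M$ is of homogeneous type, $\cB$ consists of all balls and $0<p\le1$, then $\norm{f}{F^{p,\infty}}$ is equivalent to $\norm{f}{H^{p,\infty}}+\norm{f^*}{p}$ on $F^{p,\infty}$.
\end{corollary}

\begin{proof}
By Theorem~\ref{t: main}(ii) it suffices to compare $\norm{f}{R^p}$ with $\norm{f^*}{p}$. If $|f|\le\sum_{i\le m}e_i\chi_{D_i}$ a.e., then $f^*\le\sum e_i\chi_{\overline{D_i}}$. Since $\mu(\overline{D_i})\le C\mu(D_i)$, we get $\norm{f^*}{p}\le C\norm{f}{R^p}$. Conversely, cover each nonempty set $\{f^*\ge2^k\}$ with $k\ge k_0$ as in Lemma~\ref{l: cover}, and give these balls the coefficient $2^{k+1}$. Add a ball containing the support of $f$, with coefficient $2^{k_0}$. This is a finite majorant of $|f|$. Letting $\ep\to0$ and then $k_0\to-\infty$, we find $\norm{f}{R^p}^p\le C\sum_k2^{kp}\mu(\{f^*\ge2^k\})\le C\norm{f^*}{p}^p$.
\end{proof}

In contrast with Theorem~\ref{t: main}(i), the result for continuous atoms requires some assumption on the space. The reason is that a singular measure may be dominated by $\mu$ on all balls, a phenomenon that goes back to R.~O.~Davies \cite{Da}.

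\begin{theorem}\label{t: tree}
There are a compact metric space $M$, a finite measure $\mu$ of full support and continuous functions $f_m$ with integral zero such that, if $\cB$ consists of all balls and $0<p\le1$,
$$
\norm{f_m}{F^{p,X}}\ge1\qquad\text{and}\qquad\norm{f_m}{H^{p,\infty}}^p\le6\cdot2^{-m}.
$$
\end{theorem}

\begin{proof}
Consider the rooted tree in which each vertex of level $k\ge0$ has $2^k$ children. Let $V_k$ be the set of vertices of level $k$, and $n_k$ its cardinality. Give length $2^{-k}$ to the edges between $V_{k-1}$ and $V_k$. The completion $M$ of the set of vertices in the path metric is compact, and is obtained by adding the set $K$ of ends. A vertex $v\in V_k$ is at distance $2^{-k}$ from each point of the set $K_v$ of ends below it. Put $\mu(\{v\})=1/n_{k+1}$ for $v\in V_k$, and $\mu(K)=0$. Then $\mu(V_k)=2^{-k}$. Let $\sigma$ be the probability measure on $K$ with $\sigma(K_v)=1/n_k$ for $v\in V_k$.

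We claim that $\sigma(B)\le\mu(B)$ for every ball $B=B(z,r)$. Suppose that $\sigma(B)>0$, and let $u$ be the vertex of least level, say $k$, on the geodesics from $z$ to the points of $B\cap K$. Then $B\cap K\subset K_u$, so $\sigma(B)\le1/n_k$. Also $r>d(z,u)+2^{-k}$. Hence $B$ contains the parent of $u$, or $u$ itself if $k=0$, and this vertex has measure $1/n_k$. The claim follows.

Let $f_m$ be $-1$ on $V_m$, $0$ on the levels less than $m$, and $1$ elsewhere. It is continuous and has integral zero. By the claim, $\int|a|^p\wrt\sigma\le1$ for every continuous atom $a$. A finite decomposition of $f_m$ into continuous atoms holds at every point, so $\norm{f_m}{F^{p,X}}^p\ge\int|f_m|^p\wrt\sigma=1$.

On the other hand, for $v\in V_k$ the ball $B_v=B(v,3\cdot2^{-k-2})$ consists of $v$ and its children, and the children have total measure $\mu(\{v\})/2$. So the function $g_v$ equal to $-1$ at $v$, to $2$ at its children and to $0$ elsewhere is in $L^\infty_0(B_v)$. Since $f_m=\sum_{k\ge m}\sum_{v\in V_k}g_v$ in $L^1$, we obtain $\norm{f_m}{H^{p,\infty}}^p\le2^p\sum_{k\ge m}\frac32\,2^{-k}\le6\cdot2^{-m}$.
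\end{proof}

\section{Spaces of homogeneous type}\label{s: hom}

We keep the assumptions of Section~\ref{s: cont}. Now $\cB$ consists of all balls, $p<1$, and for some $\omega>0$
$$
\mu(B(x,s))\le C\,(s/r)^\omega\,\mu(B(x,r))\qquad\forall x\in M,\quad 0<r\le s.
$$
We set $n=\omega/\eta$, where $\eta$ is any exponent for which \eqref{f: eta} holds. The exponent used in \cite{HHLLYY} is admissible. Indeed, there are bump functions of that H\"older regularity at all scales, so the supremum of $|\vp(x)-\vp(y)|$, over all $\vp$ with $\eta$-H\"older constant at most $1$, is a metric comparable to $\rho^\eta$.

Let $\cD$ be the space of $d$-Lipschitz functions with bounded support. Let $\cL_\alpha$ be the space of functions $\vp$ such that $|\vp(x)-\vp(y)|\le C\mu(B)^\alpha$ for all balls $B$ and all $x,y\in B$. For $f$ in $F^{p,q}$, we denote by $\norm{f}{H^{p,q}_{\cD}}^p$ the infimum of $\sum|\la_j|^p$ over all series of $(p,q)$-atoms such that
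\begin{equation}\label{f: weak}
\int f\vp\wrt\mu=\sum_j\la_j\int a_j\vp\wrt\mu
\end{equation}
for all $\vp$ in $\cD$. With $\cL_{1/p-1}$ in place of $\cD$ we obtain the quasi-norm $\norm{f}{H^{p,q}_{CW}}$ of Coifman and Weiss.

In the two lemmas and the proposition that follow, the values of the constants are irrelevant, so in their proofs we may and do assume that $\rho=d$ and $\omega=n$. The condition $p\ge1-1/n$ is used through the following consequence: if $B\subset B'$ are balls of radii $r\le r'$, then
\begin{equation}\label{f: dim}
\bigl(\mu(B')/\mu(B)\bigr)^{1-p}\le C\,r'/r.
\end{equation}
We write $\phi_B=\chi_B/\mu(B)$.

\begin{lemma}\label{l: local}
Suppose that $p\ge1-1/n$, $f\in F^{p,q}$ and $f=\sum\la_ja_j$, where the $a_j$ are $(p,q)$-atoms and the series converges in $L^q$ on every ball. Then $\norm{f}{F^{p,q}}^p\le C\sum|\la_j|^p$.
\end{lemma}

\begin{proof}
First we show that, if $B\subset B'$ have radii $r\le r'$, then
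\begin{equation}\label{f: chain}
\norm{\phi_B-\phi_{B'}}{F^{p,q}}^p\le C\mu(B')^{1-p}.
\end{equation}
Let $L$ be the least integer with $2^Lr\ge2r'$. Put $k_0=0$, and let $k_{i+1}$ be the least $k\le L$ with $\mu(2^kB)\ge2\mu(2^{k_i}B)$, as long as there is one. In the chain $2^{k_0}B,2^{k_1}B,\dots,2^LB,B'$, two consecutive balls $A,A'$ are nested and have comparable measures. So $\phi_A-\phi_{A'}$ is $C\mu(A)^{1/p-1}$ times an atom. Since $p<1$, summing a geometric series gives \eqref{f: chain}.

Suppose that $f$ vanishes off $B(o,R)$. Put $B'=B(o,4R)$ and, for $s\in[R,2R]$,
$$
U_s=B(o,s),\qquad T_sg=\chi_{U_s}g-\Bigl(\int_{U_s}g\wrt\mu\Bigr)\phi_{B'}.
$$
Let $a$ be an atom associated to $B=B(x,r)$. If $B$ misses $U_s$, then $T_sa=0$; if $B\subset U_s$, then $T_sa=a$. In the remaining case $|s-d(o,x)|<r$, and we distinguish two possibilities. If $r>R$, then $B'\subset7B$ and $\norm{T_sa}{q}\le2\norm{a}{q}$, so $T_sa$ is $C$ times an atom. If $r\le R$, then $B\subset B'$, and with $\beta=\int_{U_s}a\wrt\mu$ we have
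$$
T_sa=(\chi_{U_s}a-\beta\phi_B)+\beta\,(\phi_B-\phi_{B'}).
$$
The first term is twice an atom and $|\beta|^p\le\mu(B)^{p-1}$. So $\norm{T_sa}{F^{p,q}}^p\le CR/r$, by \eqref{f: chain} and \eqref{f: dim}.

Thus $\norm{T_sa}{F^{p,q}}^p$ is dominated by a step function of $s$ whose mean over $[R,2R]$ is at most $C$. Hence there is $s$ with $\sum|\la_j|^p\norm{T_sa_j}{F^{p,q}}^p\le C\sum|\la_j|^p$. Now $f=T_sf=\sum\la_jT_sa_j$ in $L^q_0(B')$, so the remainders of this series tend to $0$ in $F^{p,q}$. The lemma follows.
\end{proof}

The next lemma is a standard Calder\'on--Zygmund argument.

\begin{lemma}\label{l: CZ}
Let $B_0$ be a ball. If $h$ ranges over the unit ball of $L^\infty_0(B_0)$ and $\norm{h}{1}\to0$, then $\norm{h}{H^{p,\infty}}\to0$.
\end{lemma}

\begin{proof}
Let $R$ be the radius of $B_0$, fix $\ep\in(0,1)$, and put $A=\{|h|>\ep\}$. If $\norm{h}{1}$ is small, then $\mu(A)\le\ep\mu(B(x,R))$ for all $x\in B_0$. For each density point $x\in A$, let $B_x$ be the first of the balls $B(x,5^{-k}R)$, $k\ge1$, with $\mu(A\cap B_x)>\ep\mu(B_x)$. Then $\mu(A\cap5B_x)\le C\ep\mu(B_x)$. By the differentiation and covering theorems \cite[Thms~1.8 and~1.2]{H}, there are disjoint balls $B_i$ among these, and a partition of almost all of $A$ into sets $A_i\subset5B_i$.

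The functions $b_i=h\chi_{A_i}-(\int_{A_i}h\wrt\mu)\,\phi_{B_i}$ lie in $L^\infty_0(5B_i)$ and are bounded by $C$, and $\sum\mu(5B_i)\le C\mu(A)/\ep$. The function $h-\sum b_i$ lies in $L^\infty_0(2B_0)$ and is bounded by $C\ep$. Therefore $\norm{h}{H^{p,\infty}}^p\le C\ep^{-2}\norm{h}{1}+C\ep^p\mu(B_0)$.
\end{proof}

\begin{proposition}\label{p: weak}
If $p\ge1-1/n$, then $\norm{f}{H^{p,q}}\le C\norm{f}{H^{p,q}_\cD}$ for all $f$ in $F^{p,q}$.
\end{proposition}

\begin{proof}
Suppose that \eqref{f: weak} holds on $\cD$, with $\sum|\la_j|^p<\infty$.

\emph{Step 1: a random partition.} Fix $t\in(0,1]$ and a maximal $t$-separated set $\{z_i\}$. Let $\theta_i$ be independent random variables, uniformly distributed in $[0,t/2]$. Assign $x$ to the cell $Q_i$ if $i$ is the least index that minimises $d(x,z_i)+\theta_i$. Then
$$
B(z_i,t/4)\subset Q_i\subset B(z_i,3t/2).
$$
For $r\le t$, let $\Gamma(x,r)$ be the event that there are distinct $z_i,z_k\in B(x,3t)$ with
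$$
|d(x,z_i)+\theta_i-d(x,z_k)-\theta_k|\le2r.
$$
Outside this event $B(x,r)$ lies in a single cell. The number of pairs involved is bounded, and each satisfies the inequality with probability at most $8r/t$. Hence
\begin{equation}\label{f: cut}
\BP(\Gamma(x,r))\le Cr/t.
\end{equation}

\emph{Step 2: averages of atoms.} Let $S_tg$ be the function equal on each cell to the mean of $g$ there. The operator $S_t$ preserves integrals and is a contraction on $L^q$. Let $a$ be an atom associated to $B=B(x,r)$. If $r>t$, then $S_ta$ is $C$ times an atom associated to $4B$. If $r\le t$, then $S_ta=0$ outside $\Gamma(x,r)$. On that event, $S_ta$ vanishes off $B'=B(x,4t)$, and
$$
\norm{S_ta}{\infty}\le C\,\frac{\norm{a}{1}}{\mu(B')}\le C\Bigl(\frac{\mu(B')}{\mu(B)}\Bigr)^{1/p-1}\mu(B')^{-1/p}\le C\,(t/r)^{1/p}\mu(B')^{-1/p},
$$
by \eqref{f: dim}. In view of \eqref{f: cut}, we may therefore write $S_ta_j=\kappa_ja_j'$, where $a_j'$ is a $(p,q)$-atom and $\kappa_j\ge0$ is a random variable with $\BE\,\kappa_j^p\le C$. So
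\begin{equation}\label{f: mean}
\BE\sum_j|\la_j\kappa_j|^p\le C\sum_j|\la_j|^p.
\end{equation}

\emph{Step 3: the sum of the averaged series.} Fix $i$, and consider the bounded random variables
$$
Z_N=\int_{Q_i}\Bigl(f-\sum_{j\le N}\la_ja_j\Bigr)\wrt\mu.
$$
Since $|\int_{Q_i}a_j\wrt\mu|^p\,\mu(Q_i)^{1-p}\le\norm{S_ta_j}{p}^p\le\kappa_j^p$, they converge almost surely to a limit $Z$, by \eqref{f: mean}. For any event $G$, the function $\vp(x)=\BP(G\cap\{x\in Q_i\})$ has bounded support, and is Lipschitz by \eqref{f: cut}. Fubini's theorem and \eqref{f: weak} give $\BE(\chi_GZ_N)\to0$. Hence $Z=0$ almost surely on any event where $Z_N$ converges uniformly. By Egorov's theorem, $Z=0$ almost surely.

\emph{Step 4: conclusion.} For each $t$ fix a partition such that $Z=0$ for all $i$ and $\sum|\la_j\kappa_j|^p\le C\sum|\la_j|^p$. A ball meets only finitely many cells, so $S_tf=\sum\la_j\kappa_ja'_j$ uniformly on every ball. By Lemma~\ref{l: local},
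$$
\norm{S_tf}{H^{p,q}}^p\le\norm{S_tf}{F^{p,q}}^p\le C\sum|\la_j|^p,
$$
with $C$ independent of $t$. The functions $f-S_tf$ have integral zero and vanish off a fixed ball. If $q<\infty$, they tend to $0$ in $L^q$ as $t\to0$, because the $S_t$ are contractions that converge to the identity on the dense subspace $\cD$. If $q=\infty$, they are uniformly bounded and tend to $0$ in $L^1$, so Lemma~\ref{l: CZ} applies. In both cases $\norm{f-S_tf}{H^{p,q}}\to0$, and the proof is complete.
\end{proof}

\begin{theorem}\label{t: weak}
Let $0<p<1\le q\le\infty$ and $f\in F^{p,q}$.
\begin{itemize}
\item[\rm(i)] If $p\ge1-1/n$, then $\norm{f}{H^{p,q}_\cD}=\norm{f}{H^{p,q}}$.
\item[\rm(ii)] If $p\ge n/(n+1)$, then $\norm{f}{H^{p,q}_{CW}}=\norm{f}{H^{p,q}}$.
\end{itemize}
In each case the common value is $\norm{f}{F^{p,q}}$ if $q<\infty$ or $f$ is continuous a.e., and it is $\norm{f}{F^{p,X}}$ if $q=\infty$ and $f\in F^{p,X}$.
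\end{theorem}

\begin{proof}
(i) Convergence in $L^1$ implies \eqref{f: weak} on $\cD$, so $\norm{f}{H^{p,q}_\cD}\le\norm{f}{H^{p,q}}$. Conversely, assume \eqref{f: weak} on $\cD$, and apply Proposition~\ref{p: weak} to $f-\sum_{j\le N}\la_ja_j$. This gives
$$
\norm{f}{H^{p,q}}^p\le\sum_{j\le N}|\la_j|^p+C\sum_{j>N}|\la_j|^p,
$$
and we let $N\to\infty$.

(ii) Put $\alpha=1/p-1$, so that $n\alpha\le1$. Let $\vp\in\cD$, let $x$ be in its support, and let $B$ be a ball containing $x$ and $y$. Then $\mu(B)\ge c\min(1,d(x,y))^n$, where $c>0$ depends on $\vp$. Hence
$$
|\vp(x)-\vp(y)|\le C\min(1,d(x,y))\le C\mu(B)^\alpha.
$$
So $\cD\subset\cL_\alpha$. As $n/(n+1)>1-1/n$, part (i) gives $\norm{f}{H^{p,q}}\le\norm{f}{H^{p,q}_{CW}}$.

Conversely, suppose that $f=\sum\la_ja_j$ in $L^1$, with $\sum|\la_j|^p<\infty$, and let $\vp\in\cL_\alpha$. Then \eqref{f: weak} holds for the truncations $\tau_k(\vp)$, and the integrals $\int a_j\tau_k(\vp)\wrt\mu$ are bounded uniformly in $j$ and $k$. By dominated convergence \eqref{f: weak} holds for $\vp$. This proves (ii).

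The last assertion follows from Theorems~\ref{t: main} and~\ref{t: cont}.
\end{proof}

Finally, we show that both ranges are exact on a class of spaces that includes $\BR^n$ and the Carnot groups. The exponent $1-1/n$ is familiar from branched transport \cite{X}, and the proof below also moves mass along thin tubes.

\begin{theorem}\label{t: sharp}
Suppose that $\rho=d$ is a geodesic metric, and that $\mu(B(x,r))$ is comparable to $r^n$ for all $x$ and all $r>0$. If $p<n/(n+1)$, then $\norm{\cdot}{H^{p,q}_{CW}}$ vanishes on $F^{p,q}$. If $p<1-1/n$, then so does $\norm{\cdot}{H^{p,q}_{\cD}}$. By \eqref{f: trivial}, they are then not equivalent to $\norm{\cdot}{H^{p,q}}$ or to $\norm{\cdot}{F^{p,q}}$.
\end{theorem}

\begin{proof}
The first assertion is well known: the functions in $\cL_{1/p-1}$ are H\"older continuous of order $n(1/p-1)>1$, hence constant along geodesics.

Suppose that $n(1-p)>1$. Given $x\ne y$ and a positive integer $L$, put $r=d(x,y)/L$ and choose points $x=x_0,x_1,\dots,x_L=y$ with $d(x_{i-1},x_i)=r$. Consider the doubly infinite chain
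$$
\dots,\ B(x,r/4),\ B(x,r/2),\ B(x_0,r),\dots,B(x_L,r),\ B(y,r/2),\ B(y,r/4),\ \dots
$$
If $A$ has radius $s$ and $A'$ is the next ball, then $e=\phi_{A'}-\phi_A$ is $Cs^{n(1/p-1)}$ times a $(p,\infty)$-atom, and $|\int e\vp\wrt\mu|\le Cs\operatorname{Lip}(\vp)$. Summing along the chain, we represent the functional $\vp\mapsto\vp(y)-\vp(x)$ on $\cD$ by an atomic series with
$$
\sum|\la_j|^p\le CL\,r^{n(1-p)},\qquad\sum\Bigl|\la_j\int a_j\vp\wrt\mu\Bigr|\le C\,d(x,y)\operatorname{Lip}(\vp).
$$
The first bound tends to $0$ as $L\to\infty$.

Now let $f\in L^q_0(B_0)$, where $B_0$ is a ball of radius $R$. Choose Borel maps $\pi_k:B_0\to M$ with finite range, such that $\pi_0$ is constant and $d(\pi_k(x),x)\le2^{-k}R$. Then for all $\vp$ in $\cD$
$$
\int f\vp\wrt\mu=\sum_{k\ge0}\int_{B_0} f\,(\vp\circ\pi_{k+1}-\vp\circ\pi_k)\wrt\mu=\sum_{l\ge1} m_l\,\bigl(\vp(y_l)-\vp(x_l)\bigr),
$$
where $m_l$, $x_l$ and $y_l$ do not depend on $\vp$, and $\sum|m_l|\,d(x_l,y_l)<\infty$. Expand the $l$-th term as above, with $L$ so large that the $p$-th powers of the moduli of its coefficients add up to less than $2^{-l}\ep$. The resulting double series converges absolutely for every $\vp$ in $\cD$. Hence $\norm{f}{H^{p,q}_\cD}^p\le\ep$ for every $\ep>0$.
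\end{proof}

\begin{remark}
On a particular space the conclusions of Theorem~\ref{t: weak} may hold in a larger range. On $\mathbb Z$ with counting measure, for instance, they hold for all $p$, since every atomic series converges in $L^1$. We do not determine the exact range for each individual space.
\end{remark}

\end{document}
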